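# A short proof of isomorphism rigidity for uniform Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that uniformly locally finite coarse spaces with isomorphic uniform Roe algebras are bijectively coarsely equivalent. His proof uses the Marcus–Spielman–Srivastava solution of the Kadison–Singer problem. We give a short elementary proof based on an average over random signs, a greedy colouring and the marriage theorem. It also shows that every isomorphism is induced by a bijective coarse equivalence, up to an inner automorphism.

## 1. Introduction

A *coarse structure* on a set $X$ is a family $\mathcal E$ of subsets of $X\times X$, called *entourages*, that contains the diagonal and is closed under subsets, finite unions, inverses and compositions. It is *uniformly locally finite* if $\sup_x|\{z:(x,z)\in E\}|<\infty$ for every $E\in\mathcal E$. A bijection $b:(X,\mathcal E)\to(Y,\mathcal F)$ is a *bijective coarse equivalence* if
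$$E\in\mathcal E\iff(b\times b)(E)\in\mathcal F\qquad(E\subseteq X\times X).$$

For a bounded operator $T:\ell^2(X)\to\ell^2(Y)$, write $T_{yx}=\langle T\delta_x,\delta_y\rangle$ and $\operatorname{supp}T=\{(y,x):T_{yx}\ne0\}$. An operator on $\ell^2(X)$ is *controlled* if its support is an entourage. The *uniform Roe algebra* $C_u^*(X)$ is the norm closure of the controlled operators. A bijection $b:X\to Y$ defines a unitary $P_b$ by $P_b\delta_x=\delta_{b(x)}$.

**Theorem.** *Let $(X,\mathcal E)$ and $(Y,\mathcal F)$ be uniformly locally finite coarse spaces, and let $\Phi:C_u^*(X)\to C_u^*(Y)$ be an isomorphism of C\*-algebras. Then there is a bijective coarse equivalence $b:X\to Y$. Moreover, $b$ can be chosen so that, for some unitary $w\in C_u^*(Y)$,*
$$\Phi(a)=wP_b\,a\,P_b^*w^*\qquad(a\in C_u^*(X)).$$

No metrizability, countability or connectedness is assumed.

### Previous results

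For metric spaces with property A, Špakula and Willett [SW] obtained a coarse equivalence, and White and Willett [WW] obtained a bijective one. Property A was removed from the first result by Baudier, Braga, Farah, Khukhro, Vignati and Willett [B+], and from the second by Vignati [V]. In the metric case, the "moreover" clause also follows from [V].

Braga and Farah [BF] began the study of general coarse spaces, and Braga, Farah and Vignati [BFV] settled the case of property A. The existence of $b$ in full generality is due to Zhang [Z, Theorem 1.2]. To my knowledge, his is the only previous proof. It has three stages.

1. Implement $\Phi$ by a unitary $U$, and find a large entry in each row and column of $U$.
2. Use these entries to define maps $f:X\to Y$ and $g:Y\to X$. Prove that they are mutually inverse coarse equivalences, using edge colourings and repeated applications of an $\ell^1$ paving lemma.
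3. Replace $f$ by a bijection, using the Kadison–Singer paving theorem [MSS], polar decompositions, a Murray–von Neumann equivalence in a matrix amplification, and the marriage theorem.

### What is new

The proof below omits the second stage entirely. It also does without [MSS], the polar decompositions and the amplification. It yields the "moreover" clause for all uniformly locally finite coarse spaces, which is not stated in [Z].

The new idea is to work in the norm closure $\mathcal S$ of the matrices whose rows and columns are uniformly bounded in $\ell^1$. This class contains the uniform Roe algebra of every uniformly locally finite coarse structure, and it is closed under weak averages (Lemma 2). We write $U$ itself as such an average. Operators in $\mathcal S$ can be paved by a greedy colouring (Lemma 3), and this turns the weak average into a finite sum that approximates $U$ in norm. The bijection is read off from the approximation.

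Several ideas come from earlier work.

- Lemma 1 is known; see [SW, Lemma 3.1] and [Z, Proposition 3.2].
- Lemma 2(a) plays the role of the equi-approximability results of [BF].
- Lemma 3 is a variant of the elementary paving of nonnegative matrices; see [BHKW] and [Z, Lemma 5.1].
- Step 1 is a direct form of Zhang's fourth-moment argument [Z, Lemma 4.2].
- For metric spaces, norm approximation of an implementing unitary along a coarse equivalence appears in Martínez and Vigolo [MV].
- The marriage theorem is used as in [WW] and [Z, Lemma 7.2].

We prove everything we need from this list. Apart from basic functional analysis and measure theory, we quote only the following classical result.

**Marriage theorem.** *Suppose that every vertex of a bipartite graph has finite degree, and that every finite set $A$ of vertices contained in either side has at least $|A|$ neighbours. Then the graph has a perfect matching.*

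This holds for graphs of any cardinality. M. Hall's theorem [H] gives an injection along edges in each direction, and the Cantor–Bernstein construction combines the two into a bijection along edges.

## 2. Three lemmas

We use the *Schur test*: a matrix whose rows have $\ell^1$-norm at most $R$ and whose columns have $\ell^1$-norm at most $C$ defines an operator of norm at most $\sqrt{RC}$.

For $E\subseteq X\times X$, let $1_E$ be the $0$–$1$ matrix with support $E$. Then
$$E\in\mathcal E\iff 1_E\in C_u^*(X).\tag{1}$$
Indeed, if $E\in\mathcal E$, then $1_E$ is bounded by the Schur test, and it is controlled. Conversely, the support of any controlled operator at distance less than $1$ from $1_E$ contains $E$.

**Lemma 1.** *In the setting of the Theorem, there is a unitary $U:\ell^2(X)\to\ell^2(Y)$ with $\Phi(a)=UaU^*$ for all $a\in C_u^*(X)$.*

*Proof.* Write $x\sim z$ if $\{(x,z)\}\in\mathcal E$. This is an equivalence relation. If $x\sim z$, the matrix unit $e_{xz}$ lies in $C_u^*(X)$. Otherwise $a_{xz}=0$ for all $a\in C_u^*(X)$.

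In each class choose a point $o$ and a unit vector $\eta_o$ in the range of the projection $\Phi(e_{oo})$. For $x\sim o$, put $\eta_x=\Phi(e_{xo})\eta_o$. If $x$ and $z$ have chosen points $o$ and $o'$, then $e_{ox}ae_{zo'}=a_{xz}e_{oo'}$, which is zero unless $o=o'$. Hence
$$\langle\Phi(a)\eta_z,\eta_x\rangle=a_{xz}\qquad(a\in C_u^*(X),\ x,z\in X).$$
Taking $a=1$ shows that $U\delta_x=\eta_x$ defines an isometry, and the formula then says that $U^*\Phi(a)U=a$. For $y\in Y$ we get
$$\|U^*\delta_y\|^2=\|U^*e_{yy}U\|=\|\Phi^{-1}(e_{yy})\|=1.$$
So every $\delta_y$ is in the range of $U$, and $U$ is unitary. ∎

For $M\in\mathbb N$, let $\mathcal S_M$ be the set of matrices all of whose rows and columns have $\ell^1$-norm at most $M$. These are operators of norm at most $M$. Let $\mathcal S$ be the norm closure of $\bigcup_M\mathcal S_M$. We use the same notation for all row and column index sets. Two properties will be needed.

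- The class $\mathcal S$ is closed under adjoints and products, because $\mathcal S_M^*=\mathcal S_M$ and $\mathcal S_M\mathcal S_N\subseteq\mathcal S_{MN}$. It contains $C_u^*(X)$ and $C_u^*(Y)$, by uniform local finiteness.
- Each $\mathcal S_M$ is convex and compact in the weak operator topology. Indeed, it is norm bounded and is defined by closed convex conditions, each involving finitely many entries.

For a set $I$, give the compact group $G=\{\pm1\}^I$ its Haar probability measure $\mathbb P$, so that the coordinates $d_i$ are independent uniform signs. We identify $d\in G$ with a diagonal unitary on $\ell^2(I)$; this identification is strongly continuous. Expectations of operators are taken weakly: $\langle(\mathbb E\,T_d)\xi,\eta\rangle=\mathbb E\langle T_d\xi,\eta\rangle$.

**Lemma 2 (averaging).** *Let $d\mapsto T_d$ be a norm bounded map from $G$ to $\mathcal S$ that is continuous for the weak operator topology.*

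*(a) For each $\varepsilon>0$, the sets*
$$G_M=\{d\in G:\ \|T_d-S\|\le\varepsilon\text{ for some }S\in\mathcal S_M\}$$
*are closed, and $\mathbb P(G_M)\to1$ as $M\to\infty$.*

*(b) The average $\mathbb E\,T_d$ lies in $\mathcal S$.*

*Proof.* The set $K_M=\mathcal S_M+\{R:\|R\|\le\varepsilon\}$ is convex and weak operator compact, being a sum of two such sets. Its preimage $G_M$ is therefore closed. The sets $G_M$ increase and cover $G$, which proves (a).

Since $0\in K_M$, the function $d\mapsto\chi_{G_M}(d)T_d$ takes values in $K_M$. By Hahn–Banach separation, its expectation lies in $K_M$ too. Thus
$$\operatorname{dist}(\mathbb E\,T_d,\mathcal S_M)\le\varepsilon+\mathbb P(G\setminus G_M)\sup_d\|T_d\|.$$
Letting $M\to\infty$ and then $\varepsilon\to0$ proves (b). ∎

**Lemma 3 (greedy paving).** *Let $T\in\mathcal S$ act on $\ell^2(X)$, let $\operatorname{diag}T$ be its diagonal part, and let $\varepsilon>0$. There are diagonal projections $p_1,\dots,p_r$ with sum $1$ such that*
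$$\Big\|\sum_{k=1}^rp_kTp_k-\operatorname{diag}T\Big\|<\varepsilon.$$

*Proof.* The maps $T\mapsto\sum_kp_kTp_k$ and $T\mapsto\operatorname{diag}T$ are contractions, so we may assume that $T\in\mathcal S_M$.

Well-order $X$ and colour it recursively with $r$ colours. Since $\sum_{z<x}(|T_{xz}|+|T_{zx}|)\le2M$, we can choose the colour of $x$ so that
$$\sum_{\substack{z<x\\ z\text{ has the colour of }x}}\big(|T_{xz}|+|T_{zx}|\big)\le\frac{2M}{r}.$$
Let $p_k$ be the diagonal projection onto the $k$th colour class.

The lower triangular part of $\sum_kp_kTp_k-\operatorname{diag}T$ has rows of $\ell^1$-norm at most $2M/r$ and columns of $\ell^1$-norm at most $M$. The upper triangular part satisfies the same bounds with rows and columns exchanged. By the Schur test, each part has norm at most $M\sqrt{2/r}$. Take $r$ large. ∎

## 3. Proof of the Theorem

If one space is empty, so is the other, so assume that both are nonempty. Let $U$ be the unitary of Lemma 1.

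### Step 1. Every column of $U$ has a large entry

Apply Lemma 2(a), with $\varepsilon=\frac12$, to the operators $U^*dU\in C_u^*(X)$, where $d\in\{\pm1\}^Y$. Fix $M$ with $\mathbb P(G_M)\ge\frac12$.

Let $x\in X$ and $m=\max_y|U_{yx}|$. Consider the random unit vector $\xi_d=U^*dU\delta_x$. For $d\in G_M$, choose $S\in\mathcal S_M$ with $\|U^*dU-S\|\le\frac12$. Then
$$\tfrac12\le|\langle S\delta_x,\xi_d\rangle|\le M\|\xi_d\|_\infty\le M\|\xi_d\|_4 .$$
Consequently,
$$\mathbb E\|\xi_d\|_4^4\ge\frac1{32M^4}.\tag{2}$$

On the other hand, $\xi_d(z)=\sum_yd_yU_{yx}\overline{U_{yz}}$, and this sum converges absolutely. Put $v_z=\sum_y|U_{yx}|^2|U_{yz}|^2$. The rows and columns of $U$ are unit vectors, so $v_z\le m^2$ and $\sum_zv_z=1$. In particular, all the vectors $\xi_d$ are supported in the countable set $\{z:v_z>0\}$.

When we expand $\mathbb E|\xi_d(z)|^4$, only terms whose four indices are equal in pairs survive. For each of the three pairings, the absolute values of these terms sum to $v_z^2$. Hence
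$$\mathbb E\|\xi_d\|_4^4\le3\sum_zv_z^2\le3m^2.\tag{3}$$
By (2) and (3), we have $m\ge c:=1/(10M^2)$, and $c$ does not depend on $x$.

Choose $f:X\to Y$ with $|U_{f(x),x}|\ge c$ for all $x$. Since the rows of $U$ are unit vectors, each fibre of $f$ has at most $c^{-2}$ points.

### Step 2. The unitary $U$ lies in $\mathcal S$

Define $V:\ell^2(X)\to\ell^2(Y)$ by
$$V\delta_x=\big(\overline{U_{f(x),x}}\big)^{-1}\delta_{f(x)}.$$
Its rows and columns have $\ell^1$-norm at most $c^{-3}$, so $V\in\mathcal S$. By construction, $\operatorname{diag}(U^*V)=1$.

Now let $d$ range over $\{\pm1\}^X$. Comparing entries shows that $\mathbb E[dTd]=\operatorname{diag}T$ for every bounded operator $T$ on $\ell^2(X)$. Therefore
$$U=U\,\mathbb E[\,dU^*Vd\,]=\mathbb E[\,\Phi(d)Vd\,].$$
The map $d\mapsto\Phi(d)Vd=UdU^*Vd$ is bounded and strongly continuous. It takes values in $\mathcal S$, because $\Phi(d)$, $V$ and $d$ all lie in $\mathcal S$. By Lemma 2(b), $U\in\mathcal S$.

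### Step 3. Approximating $U$ along $f$

Call a bounded operator $W:\ell^2(X)\to\ell^2(Y)$ *$f$-controlled* if
$$F_W:=\{(y,f(x)):W_{yx}\ne0\}\in\mathcal F.$$
We claim that $U$ is a norm limit of $f$-controlled operators.

By Step 2, $U^*V\in\mathcal S$. Given $\varepsilon>0$, Lemma 3 provides diagonal projections $p_1,\dots,p_r$ with
$$\Big\|\sum_k\Phi(p_k)Vp_k-U\Big\|=\Big\|\sum_kp_kU^*Vp_k-1\Big\|<\varepsilon.$$
Choose controlled operators $a_k$ on $\ell^2(Y)$ so close to $\Phi(p_k)$ that $W=\sum_ka_kVp_k$ still satisfies $\|W-U\|<\varepsilon$. Since $Vp_k\delta_x$ is a multiple of $\delta_{f(x)}$, we have $F_W\subseteq\bigcup_k\operatorname{supp}a_k\in\mathcal F$. This proves the claim.

### Step 4. The bijection

Fix an $f$-controlled $W$ with $\|W-U\|<1$. Then $W$ is invertible. Form a bipartite graph by joining $x\in X$ to $y\in Y$ when $W_{yx}\neq0$. All degrees are finite, because $F_W$ is an entourage and $f$ has finite fibres.

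Let $A\subseteq X$ be finite, with set of neighbours $N(A)$. Then $W$ maps $\ell^2(A)$ injectively into $\ell^2(N(A))$, so $|N(A)|\ge|A|$. The same argument with $W^*$ applies to finite subsets of $Y$. The marriage theorem gives a bijection $b:X\to Y$ with $W_{b(x),x}\ne0$ for all $x$. In particular,
$$(b(x),f(x))\in F_W\qquad(x\in X).$$

Let $W'$ be any $f$-controlled operator. If the entry $(W'P_b^*)_{y,b(x)}=W'_{yx}$ is nonzero, then $(y,f(x))\in F_{W'}$ and $(f(x),b(x))\in F_W^{-1}$. Thus $W'P_b^*$ is supported in the entourage $F_{W'}\circ F_W^{-1}$. Letting $W'\to U$, as Step 3 allows, we conclude that the unitary
$$w:=UP_b^*$$
belongs to $C_u^*(Y)$. Since $U=wP_b$, this gives the stated formula for $\Phi$.

Finally,
$$P_b\,C_u^*(X)\,P_b^*=w^*\,C_u^*(Y)\,w=C_u^*(Y).$$
Conjugation by $P_b$ carries the matrix $1_E$ to $1_{(b\times b)(E)}$. By (1), it follows that $E\in\mathcal E$ if and only if $(b\times b)(E)\in\mathcal F$. So $b$ is a bijective coarse equivalence. ∎

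## 4. Outer automorphisms

A bijection $b:X\to X$ is *close to the identity* if $\{(b(x),x):x\in X\}\in\mathcal E$. Let $\operatorname{BijCoa}(X)$ be the group of bijective coarse equivalences of $X$, modulo those close to the identity. For metric spaces, the following result is due to Braga and Vignati [BV] under property A, and to Vignati [V] in general.

**Corollary.** *For every uniformly locally finite coarse space $X$, the map $b\mapsto\operatorname{Ad}P_b$ induces an isomorphism $\operatorname{BijCoa}(X)\cong\operatorname{Out}(C_u^*(X))$.*

*Proof.* Surjectivity is the "moreover" clause of the Theorem. If $\operatorname{Ad}P_b=\operatorname{Ad}w$ for a unitary $w\in C_u^*(X)$, then $w^*P_b$ commutes with every $e_{xx}$. It is therefore diagonal, and so $P_b\in C_u^*(X)$. Thus $\operatorname{Ad}P_b$ is inner exactly when $P_b\in C_u^*(X)$. By (1), this holds exactly when $b$ is close to the identity. ∎

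## References

[B+] F. P. Baudier, B. M. Braga, I. Farah, A. Khukhro, A. Vignati and R. Willett, *Uniform Roe algebras of uniformly locally finite metric spaces are rigid*, Invent. Math. 230 (2022), 1071–1100.

[BHKW] K. Berman, H. Halpern, V. Kaftal and G. Weiss, *Matrix norm inequalities and the relative Dixmier property*, Integral Equations Operator Theory 11 (1988), 28–48.

[BF] B. M. Braga and I. Farah, *On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces*, Trans. Amer. Math. Soc. 374 (2021), 1007–1040.

[BFV] B. M. Braga, I. Farah and A. Vignati, *General uniform Roe algebra rigidity*, Ann. Inst. Fourier 72 (2022), 301–337.

[BV] B. M. Braga and A. Vignati, *A Gelfand-type duality for coarse metric spaces with property A*, arXiv:2007.10499.

[H] M. Hall, Jr., *Distinct representatives of subsets*, Bull. Amer. Math. Soc. 54 (1948), 922–926.

[MSS] A. W. Marcus, D. A. Spielman and N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015), 327–350.

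[MV] D. Martínez and F. Vigolo, *C\*-rigidity of bounded geometry metric spaces*, Publ. Math. IHÉS 141 (2025), 333–348.

[SW] J. Špakula and R. Willett, *On rigidity of Roe algebras*, Adv. Math. 249 (2013), 289–310.

[V] A. Vignati, *The rigidity problem for uniform Roe algebras*, arXiv:2602.01998.

[WW] S. White and R. Willett, *Cartan subalgebras in uniform Roe algebras*, Groups Geom. Dyn. 14 (2020), 949–989.

[Z] T. Zhang, *Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces*, arXiv:2607.15096.
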